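\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MAIS}{\mathrm{MAIS}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Fset}{\mathbb{F}}

\begin{document}

\title{{\bf Approximating the Index Coding Rate of Digraphs\\ to Within $O(n/\log^2 n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, one broadcast has to serve several receivers, each of which wants one message and already knows some of the others, as specified by a digraph.
Chawin and Haviv (2024) showed that the index coding rate of a digraph on $n$ vertices can be efficiently approximated to within a factor of $O(n/\log n)$, and to within $O(n/\log^2 n)$ if the side information is symmetric.

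We remove the symmetry assumption.
We give a randomized polynomial-time algorithm that approximates the index coding rate of every digraph to within a factor of $O(n/\log^2 n)$.
The algorithm finds an acyclic induced sub-digraph and a succinctly described vector linear code, of quasi-polynomial block length, that certify the estimate.
Such a guarantee is out of reach for clique covers and for their fractional and local variants.
Our codes are built instead from bijections between tuples of vertices, and they do not need any two receivers to know each other's messages.
For example, almost all tournaments turn out to have index coding rate $O(n/\log n)$.

For instances with $n$ messages and $m \geq n$ receivers, we improve the approximation factor of $O(m/\log n)$ to $O(m/\log^2 n)$.
\end{abstract}

\section{Introduction}

The index coding problem of Birk and Kol~\cite{BirkKol} asks how much a broadcast can be shortened when its receivers already hold part of the data.
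An instance is a loopless digraph $G=(V,E)$ on $n$ vertices.
A sender has a message $x_i$ for every $i \in V$.
Receiver $i$ wants $x_i$, and it knows $x_j$ whenever $(i,j) \in E$.
Undirected graphs are the instances in which $E$ is symmetric.

An index code for $G$ with block length $t$ and length $\ell$ maps the messages $x_i \in \{0,1\}^t$ to a string of $\ell$ bits, from which every receiver can always compute its message using the messages it knows.
The rate of the code is $\ell/t$, and the index coding rate $\beta(G)$ is the infimum of the rates of all index codes for $G$.
In a vector linear code over a field $\Fset$, the messages lie in $\Fset^t$ and the broadcast consists of $\ell$ linear combinations of their symbols.
The case $t=1$ is called scalar.
The codes in this paper work over every field, and the choice $\Fset=\Fset_2$ gives bounds on $\beta(G)$.

A set of vertices is a \emph{clique} if it spans all possible directed edges, and it is \emph{acyclic} if it spans no directed cycle, including cycles of length two.
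Let $\CC(G)$ be the least number of cliques that cover $V$, and let $\MAIS(G)$ be the largest size of an acyclic set.
The sum of the messages of a clique serves all of its receivers, whereas no compression is possible on an acyclic set.
This gives the basic inequalities (see~\cite{BBJK,BKL})
\begin{equation}\label{eq:sandwich}
\MAIS(G) \leq \beta(G) \leq \CC(G).
\end{equation}

Blasiak, Kleinberg, and Lubetzky~\cite{BKL} gave the first nontrivial approximation algorithm for $\beta$, with a factor of $O(n \log\log n/\log n)$.
Improving it was posed in~\cite[Open Problem~9.1]{AK}, and the best factors known to us are due to Chawin and Haviv~\cite{CH}.
For graphs they obtained $O(n/\log^2 n)$, from the algorithmic version by Boppana and Halld\'orsson~\cite{BH} of an inequality of Erd\H{o}s~\cite{Erdos}.
For digraphs they proved the following.

\begin{theorem}[{\cite[Theorems~1.4 and~1.7]{CH}}]\label{thm:CH}
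A digraph $G$ on $n$ vertices can be covered in polynomial time by $O(\frac{n}{\log n}) \cdot \MAIS(G)$ cliques.
Hence $\beta(G)$ can be approximated in polynomial time to within a factor of $O(\frac{n}{\log n})$.
\end{theorem}

The gap between the directed and undirected factors is inherent to clique covers.
As pointed out in~\cite{CH}, there are tournaments with $\MAIS(G)=O(\log n)$~\cite{EM}, and every tournament has $\CC(G)=n$.

\subsection{Our Contribution}

We close this gap by means of a different kind of code.
We first state how the rate of these codes compares with the size of acyclic sets, and then turn to approximation.
All logarithms are in base $2$.

\subsubsection{Vector linear codes vs.\ acyclic sets}

Our codes have block length $n^{O(\log n)}$, so the algorithm returns a short description rather than a generator matrix.
The description is a partition of the vertex set together with a few integers for each part.
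Given the description, the digraph, and the label of a broadcast symbol or of a message symbol, the rule for encoding or decoding that symbol can be computed in time polynomial in $n$.
This is what we mean by \emph{finding} a code.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a digraph $G$ on $n \geq 2$ vertices, finds an acyclic set $I$ and a vector linear index code for $G$, such that with probability at least $1-2^{-n}$ the rate of the code is
\[
O\Big( \frac{n}{\log n} \cdot \min\big\{ \lambda,\ \log^2(2+\lambda) \big\} \Big),
\qquad \mbox{where } \lambda = \frac{|I|}{\log n}.
\]
\end{theorem}
\noindent
The set $I$ is always acyclic and the code always decodes without error.
Only the bound on the rate depends on the random choices.
Since this bound is increasing in $|I|$, we obtain two inequalities.

\begin{corollary}\label{cor:ineq}
Every digraph $G$ on $n \geq 2$ vertices satisfies
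\[
\beta(G) \leq O\Big(\frac{n}{\log^2 n}\Big) \cdot \MAIS(G)
\qquad \mbox{and} \qquad
\beta(G) \leq O\Big( \frac{n}{\log n} \cdot \log^2\Big(2+\frac{\MAIS(G)}{\log n}\Big) \Big).
\]
\end{corollary}
\noindent
The first is a directed counterpart of Erd\H{o}s's inequality, and it fails if $\beta$ is replaced by $\CC$.
The second shows that $\beta(G)=o(n)$ whenever $\MAIS(G) = 2^{o(\sqrt{\log n})}$, and that $\beta(G)=O(n/\log n)$ whenever $\MAIS(G)=O(\log n)$.
The last condition holds for almost all tournaments, by the counting argument of~\cite{EM}.

The proof has three steps.
First, suppose that the tuples of vertices of a set $U$ can be matched bijectively, so that for most matched pairs $(R,C)$ the first $K$ receivers of $R$ know the first $K$ messages of $C$.
We show that $U$ then has a code of rate $O(|U|/K)$.
Second, we build a candidate bijection out of maximum flows.
Its domain has quasi-polynomial size, but each of its values can be computed in polynomial time.
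If the bijection is not good enough, then sampling reveals two large sets with few edges from one to the other.
Third, a Ramsey-type argument turns a supply of such sparse pairs into a clique or a large acyclic set.

\subsubsection{Approximation algorithms for index coding}

By~\eqref{eq:sandwich}, the set $I$ of Theorem~\ref{thm:main} satisfies $|I| \leq \beta(G)$, and $\beta(G)$ is at most the rate of the returned code.
We therefore get the following improvement on the factor in Theorem~\ref{thm:CH}.

\begin{theorem}\label{thm:approx}
The index coding rate of a digraph $G$ on $n$ vertices can be approximated to within a factor of $O(\frac{n}{\log^2 n})$ in randomized polynomial time.
The algorithm succeeds with probability at least $1-2^{-n}$, in which case it also finds a vector linear index code of rate $O(\frac{n}{\log^2 n}) \cdot \beta(G)$.
\end{theorem}
\noindent
The same algorithm approximates the optimal rate of vector linear codes over any field to within the same factor.
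When $n$ messages are requested by $m \geq n$ receivers, we obtain a factor of $O(m/\log^2 n)$ (Theorem~\ref{thm:general}).
This improves on the factor $O(m/\log n)$ of~\cite{CH}, and it improves on the factor of~\cite{BKL} whenever $m = o(n \log n \log\log n)$.

Unlike the algorithm of Theorem~\ref{thm:CH}, ours is randomized and uses long blocks, so it gives no new bound for scalar codes or for the minrank.
We also do not know whether the factor $n/\log^2 n$ is optimal.
Improving the first inequality of Corollary~\ref{cor:ineq} by more than a constant factor would imply that the random graph $G(n,1/2)$ has index coding rate $o(n/\log n)$.
Scalar linear codes over a fixed finite field cannot achieve this~\cite{GRW}.
For general codes the question, which goes back to Lubetzky and Stav~\cite{LS}, is open as far as we know.

\subsection{Related Work}

Many graph-theoretic schemes refine the clique cover, among them fractional covers, cycle covers, local colorings, and partition multicast.
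Shanmugam, Dimakis, and Langberg~\cite{SDL} proved that a common generalization of these schemes gains at most a factor of $e$ over the fractional clique cover.
On a tournament, all of them thus have rate at least $n/e$.
For scalar linear codes there are better algorithms on restricted inputs, such as graphs of bounded minrank~\cite{ChlamtacH} or of small treewidth~\cite{PW}.
Hardness of approximation for fixed block lengths and for scalar linear codes is studied in~\cite{LangbergS} and~\cite{CH23} respectively.

Several of our ingredients have precedents.
Indexing the symbols of a message by groups of receivers, and adding up symbols over groups larger by one, is the idea behind the coded caching scheme of Maddah-Ali and Niesen~\cite{MN}.
We use it twice, once for the messages that are known and once for the receivers that know them.
The bijection that joins the two uses is defined by a local rule on a grid, in the spirit of Fomin's growth diagrams~\cite{Fomin}.
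Lemma~\ref{lemma:blocks} is the iteration of sparse pairs of Erd\H{o}s and Hajnal~\cite{EH}, and Lemma~\ref{lemma:exchange} adapts an exchange argument of Erd\H{o}s and Szemer\'edi~\cite{ES} to digraphs.
From~\cite{CH} we take a Ramsey-type algorithm (Lemma~\ref{lemma:ramsey}), its use in a greedy cover, and the reduction in Section~\ref{sec:general}.

\subsection{Outline}
Section~\ref{sec:codes} constructs the codes and a randomized test for their rate.
Section~\ref{sec:cover} shows how to find acyclic sets when the test fails and proves Theorem~\ref{thm:main}.
Section~\ref{sec:general} deals with instances in which a message may have several receivers.

\section{Index Codes from Bijections of Tuples}\label{sec:codes}

In this section and the next, $G=(V,E)$ is a digraph on $n$ vertices, and polynomial time means polynomial in $n$.
We write $G[U]$ for the sub-digraph induced by $U$.
For sets $A,B \subseteq V$, not necessarily disjoint, we put $e(A,B) = |E \cap (A \times B)|$.

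\subsection{The code}

\begin{definition}\label{def:proper}
Let $U \subseteq V$, let $1 \leq K \leq d$ be integers, and let $\Psi: U^d \rightarrow U^d$ be a bijection.
A tuple $R=(r_1,\ldots,r_d)$ with $\Psi(R) = (c_1,\ldots,c_d)$ is called \emph{$K$-proper} if $(r_a,c_b) \in E$ for all $1 \leq a,b \leq K$.
\end{definition}

\begin{lemma}\label{lemma:code}
In the setting of Definition~\ref{def:proper}, suppose that $|U| \geq 2$, and let $\delta$ be the fraction of the tuples in $U^d$ that are not $K$-proper.
Then over every field, $G[U]$ has a vector linear index code with block length $|U|^d$ and rate at most $(\frac{4}{K+1}+\delta) \cdot |U|$.
\end{lemma}

\begin{proof}
Put $N=|U|$.
Let the cyclic group of order $K+1$ act on $U \times U^d = U^{d+1}$ by rotating the first $K+1$ coordinates, and denote the orbit of $(i,T)$ by $[i,T]$.
A nontrivial rotation of $(i,T)$ brings one of the first $K$ entries of $T$ to the front.
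Therefore:
\begin{itemize}
\item[$(\ast)$] If $(i,T)$ and $(i',T')$ are distinct members of one orbit, then $i'$ is among the first $K$ entries of $T$, and $i$ is among the first $K$ entries of $T'$.
\end{itemize}
A nontrivial rotation of $K+1$ positions has at most $(K+1)/2$ cycles.
By Burnside's lemma and the inequality $K \leq 2^{(K+1)/2}$, the number of orbits is at most
\[
N^{d-K} \cdot \frac{N^{K+1} + K \cdot N^{(K+1)/2}}{K+1} \leq \frac{2N^{d+1}}{K+1}.
\]

Write the message of $i \in U$ as $(x_{i,C})_{C \in U^d}$.
For an orbit $O$ and for $(i,R) \in U \times U^d$, define
\[
y_O = \sum_{(j,C) \in O} x_{j,C},
\qquad
z_{i,R} =
\begin{cases}
y_{[i,\Psi(R)]} - x_{i,\Psi(R)} & \mbox{if $R$ is $K$-proper,}\\
0 & \mbox{otherwise,}
\end{cases}
\qquad
w_O = \sum_{(j,T) \in O} z_{j,T}.
\]
The sender broadcasts $y_O$ and $w_O$ for every orbit $O$.
It also broadcasts $x_{i,\Psi(R)}$ for every $i \in U$ and every $R$ that is not $K$-proper.
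This amounts to at most $(\frac{4}{K+1}+\delta) \cdot N^{d+1}$ linear combinations, which gives the stated rate.

We claim that $z_{i,R}$ is known to each of the first $K$ receivers of $R$ from its side information alone.
This is trivial if $R$ is not $K$-proper.
Otherwise, by $(\ast)$, $z_{i,R}$ is a sum of symbols of the messages indexed by the first $K$ entries of $\Psi(R)$.
These messages are known to the first $K$ receivers of $R$ by the definition of $K$-properness.

Now let receiver $i$ seek a symbol $x_{i,C}$, and let $R = \Psi^{-1}(C)$.
If $R$ is not $K$-proper, then the symbol has been broadcast.
Suppose that $R$ is $K$-proper.
For every other member $(i',R')$ of the orbit $[i,R]$, property $(\ast)$ places $i$ among the first $K$ entries of $R'$, so receiver $i$ knows $z_{i',R'}$.
It subtracts these values from $w_{[i,R]}$ to obtain $z_{i,R}$, and then computes $x_{i,C} = y_{[i,C]} - z_{i,R}$.
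\end{proof}

Each encoding or decoding rule in this proof involves $O(K)$ evaluations of $\Psi$ or $\Psi^{-1}$.

\subsection{Links}

The bijection will be assembled from the following objects.

\begin{definition}\label{def:link}
Let $q \geq 2$ be an integer, and let $A,B \subseteq V$ be sets whose sizes are positive multiples of $q$.
A \emph{$q$-link} from $A$ to $B$ is a set $\Gamma \subseteq A \times B$ in which every $r \in A$ is the first entry of exactly $|B|/q$ pairs and every $c \in B$ is the second entry of exactly $|A|/q$ pairs.
Its \emph{defect} is $|\Gamma \setminus E|/|\Gamma|$.
\end{definition}

\begin{lemma}\label{lemma:link}
There is a deterministic polynomial-time algorithm that, given $q$, $A$, and $B$ as above, finds a $q$-link from $A$ to $B$.
If the defect $\varepsilon$ of this link is positive, then the algorithm also finds sets $A' \subseteq A$ and $B' \subseteq B$ with
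\[
|A'| \geq \frac{\varepsilon}{2} \cdot |A|, \qquad |B'| \geq \frac{\varepsilon}{2} \cdot |B|, \qquad e(A',B') < \frac{|A'||B'|}{q}.
\]
\end{lemma}

\begin{proof}
Form a flow network on disjoint copies of $A$ and $B$.
It has an arc of capacity $|B|/q$ from the source to each $r \in A$, an arc of capacity $1$ for each pair in $E \cap (A \times B)$, and an arc of capacity $|A|/q$ from each $c \in B$ to the sink.
An integral maximum flow is a set $F \subseteq E \cap (A \times B)$ whose degrees do not exceed those of a $q$-link.
Write $|F| = (1-\theta)|A||B|/q$.

We complete $F$ to a link.
As long as $|F| < |A||B|/q$, there are $r \in A$ and $c \in B$ whose degrees are below the required values.
Choose $c' \in B$ with $(r,c') \notin F$.
If the degree of $c'$ is below the required value, add $(r,c')$ to $F$.
Otherwise $c'$ has larger degree than $c$, so some $r'$ satisfies $(r',c') \in F$ and $(r',c) \notin F$.
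In this case, replace $(r',c')$ by $(r,c')$ and $(r',c)$.
Each step respects the degree bounds, increases $|F|$ by one, and inserts at most two pairs.
The process thus ends with a link of defect $\varepsilon \leq 2\theta$.

Suppose that $\varepsilon>0$, so that $\theta>0$.
Take a minimum cut, let $A'$ be the part of $A$ on the side of the source, and let $B'$ be the part of $B$ on the side of the sink.
Put $u=|A'|/|A|$ and $v=|B'|/|B|$.
The capacity of the cut equals the value of the maximum flow.
After division by $|A||B|/q$, this reads
\[
(1-u)+(1-v)+\frac{q \cdot e(A',B')}{|A||B|} = 1-\theta.
\]
Hence $1-u$ and $1-v$ are at most $1-\theta$, that is, $u,v \geq \theta \geq \varepsilon/2$.
Moreover, $\frac{q \cdot e(A',B')}{|A||B|} < u+v-1 \leq uv$, which is the required bound on $e(A',B')$.
\end{proof}

\subsection{The bijection}

Fix integers $q \geq 2$ and $d \geq 1$ and a set $U \subseteq V$ of size $q^d$.
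For $0 \leq a,b \leq d$, a pair $(R,C) \in U^a \times U^b$ is said to have \emph{type} $(a,b)$ and \emph{length} $a+b$.
A \emph{prefix} of $(R,C)$ is a pair formed by a prefix of $R$ and a prefix of $C$.
We write $Rr$ for the tuple $R$ with the entry $r$ appended.

We define \emph{consistent} pairs by induction on the length.
Every pair of type $(a,0)$ or $(0,b)$ is consistent.
For a consistent pair $(R,C)$ of type $(a,b)$, let
\begin{align*}
A(R,C) &= \{ r \in U \mid (Rr,C) \mbox{ is consistent} \} \qquad \mbox{if } a<d,\\
B(R,C) &= \{ c \in U \mid (R,Cc) \mbox{ is consistent} \} \qquad \mbox{if } b<d.
\end{align*}
If $a,b<d$, let $\Gamma(R,C)$ be the $q$-link from $A(R,C)$ to $B(R,C)$ computed by Lemma~\ref{lemma:link}.
A pair $(Rr,Cc)$ is consistent if and only if $(R,C)$ is consistent and $(r,c) \in \Gamma(R,C)$.

\begin{lemma}\label{lemma:bijection}
This definition is well posed, and it has the following properties.
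\begin{enumerate}
\item\label{itm:size} Every prefix of a consistent pair is consistent.
A consistent pair $(R,C)$ of type $(a,b)$ has $|A(R,C)| = q^{d-b}$ if $a<d$, and $|B(R,C)| = q^{d-a}$ if $b<d$.
\item\label{itm:bij} The consistent pairs of type $(d,d)$ are the pairs $(R,\Psi(R))$ for a bijection $\Psi: U^d \rightarrow U^d$.
Given either member of such a pair, one can compute in polynomial time the other member and the links at all its prefixes of type $(a,b)$ with $a,b<d$.
\item\label{itm:unif} Let $R=(r_1,\ldots,r_d)$ be uniform in $U^d$, let $\Psi(R)=(c_1,\ldots,c_d)$, and let $0 \leq a,b<d$.
Conditioned on the prefix $(R',C')$ of $(R,\Psi(R))$ of type $(a,b)$, the pair $(r_{a+1},c_{b+1})$ is uniform in $\Gamma(R',C')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove Item~\ref{itm:size} along with the validity of the definition.
Suppose that consistency has been defined for pairs of length at most $s+1$, that among these it passes to prefixes, and that the size formulas hold for pairs of length less than $s$.
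This is the case for $s=0$.
Let $(R,C)$ be a consistent pair of type $(a,b)$ and length $s$, with $a<d$.
If $b=0$ then $A(R,C)=U$.
Otherwise, write $C=C'c$.
Then $(R,C')$ is consistent, $c \in B(R,C')$, and
\begin{equation}\label{eq:recA}
A(R,C'c) = \{ r \mid (r,c) \in \Gamma(R,C') \}.
\end{equation}
By the definition of a link, this set has size $|A(R,C')|/q = q^{d-b}$.
Symmetrically, if $b<d$, then $B(R,C)=U$ for $a=0$, and for $R=R'r$ the set
\begin{equation}\label{eq:recB}
B(R'r,C) = \{ c \mid (r,c) \in \Gamma(R',C) \}
\end{equation}
has size $q^{d-a}$.
When $a,b<d$ both sizes are multiples of $q$, so $\Gamma(R,C)$ exists.
This defines consistency for length $s+2$.
Since $\Gamma(R,C) \subseteq A(R,C) \times B(R,C)$, the consistency of $(Rr,Cc)$ implies that of $(Rr,C)$ and $(R,Cc)$, which completes the induction.

For Item~\ref{itm:bij}, fix $R \in U^d$.
By Item~\ref{itm:size}, a consistent pair of type $(d,b)$ with $b<d$ has exactly one consistent extension of type $(d,b+1)$.
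Hence exactly one $C \in U^d$ makes $(R,C)$ consistent.
Likewise every $C \in U^d$ has exactly one partner $R$, so the consistent pairs define a bijection.
To compute $C$ from $R$, go over $b=0,\ldots,d-1$, and for each $b$ go over $a=0,\ldots,d-1$.
The two sets at the prefix of type $(a,b)$ either equal $U$ or are obtained from earlier links by~\eqref{eq:recA} and~\eqref{eq:recB}, and the link at this prefix is then given by Lemma~\ref{lemma:link}.
At the end of round $b$, Equation~\eqref{eq:recB} gives the singleton $B(R,(c_1,\ldots,c_b)) = \{c_{b+1}\}$.
In total, Lemma~\ref{lemma:link} is invoked $d^2 \leq \log^2 n$ times.
The computation of $R$ from $C$ is symmetric.

For Item~\ref{itm:unif}, observe that every consistent pair of type $(a',b')$ is a prefix of exactly $q^{(d-a')(d-b')}$ consistent pairs of type $(d,d)$.
Indeed, there are $q^{d-a'}$ options for each missing entry of the second tuple, after which the first tuple has a unique completion.
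This number depends only on the type.
The consistent extensions of $(R',C')$ of type $(a+1,b+1)$ are therefore equally likely, and by definition they correspond to the members of $\Gamma(R',C')$.
\end{proof}

For $1 \leq K \leq d$, we refer to the code obtained by applying Lemma~\ref{lemma:code} to this bijection as the \emph{$(q,K)$-code of $U$}.
It is determined by $G$, $U$, $q$, and $K$, and it is a valid index code for $G[U]$ whatever the defects of the links are.
By Item~\ref{itm:bij}, each of its encoding and decoding rules is computable in polynomial time.

\subsection{Testing the rate}

\begin{lemma}\label{lemma:test}
There is a randomized polynomial-time algorithm $\Test$ whose input consists of integers $K \geq 2$ and $d \geq 2K$, a power of two $q \geq 64$, and a set $U \subseteq V$ of size $q^d$.
It either accepts $U$ or returns sets $A,B \subseteq U$ with
\[
|A|,|B| \geq 4q^{d-2K} \qquad \mbox{and} \qquad e(A,B) < \frac{|A||B|}{q}.
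\]
If the $(q,K)$-code of $U$ has rate larger than $7|U|/K$, then $U$ is accepted with probability at most $e^{-2n}$.
\end{lemma}

\begin{proof}
For $R \in U^d$ and $0 \leq a,b<K$, let $\Gamma_{a,b}(R)$ be the link at the prefix of $(R,\Psi(R))$ of type $(a,b)$.
Call $R$ \emph{bad} if one of these $K^2$ links has defect larger than $2/K^3$.
The algorithm draws $2nK$ independent uniform tuples from $U^d$, and it accepts if none of them is bad.
Otherwise, it has found a link of defect larger than $2/K^3$ between two sets of size at least $q^{d-K+1}$, and it returns the subsets supplied by Lemma~\ref{lemma:link}.
Their sizes are at least $q^{d-K+1}/K^3 \geq 4q^{d-2K}$, since $q^{K+1} \geq 4K^3$.

Let $\rho$ be the fraction of bad tuples.
If $R$ is neither bad nor $K$-proper, then for some $0 \leq a,b<K$ the link $\Gamma_{a,b}(R)$ has defect at most $2/K^3$ and yet $(r_{a+1},c_{b+1}) \notin E$.
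For fixed $a$ and $b$, this event has probability at most $2/K^3$, by Item~\ref{itm:unif} of Lemma~\ref{lemma:bijection}.
So the fraction of tuples that are not $K$-proper is at most $\rho+2/K$, and by Lemma~\ref{lemma:code} the rate of the code is at most $(6/K+\rho) \cdot |U|$.
A rate larger than $7|U|/K$ thus forces $\rho>1/K$, and then the acceptance probability is at most $(1-1/K)^{2nK} \leq e^{-2n}$.
\end{proof}

\section{Covering of Digraphs}\label{sec:cover}

We aim to cover $G$ by cliques and by sets that $\Test$ accepts.
In this section we show that a failure to do so yields a large acyclic set, and we derive Theorem~\ref{thm:main}.
We need the following result of Chawin and Haviv, which is their Ramsey-type guarantee applied with $s=|C|+1$ and $t=|I|+1$.

\begin{lemma}[{\cite[Lemma~2.2]{CH}}]\label{lemma:ramsey}
Given a nonempty set $W \subseteq V$, one can find in polynomial time a nonempty clique $C \subseteq W$ and a nonempty acyclic set $I \subseteq W$ such that
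\[
\binom{|C|+|I|}{|C|} \cdot 2^{|I|} > |W|.
\]
In particular, if $|W| \geq 8^K$ then $|C|>K$ or $|I|>K$.
\end{lemma}

\subsection{From sparse pairs to acyclic sets}

Throughout this subsection, $K \geq 2$ and $h \geq 6$ are integers and $q=2^h$.
For a sequence $T_1,T_2,\ldots$ of disjoint vertex sets, called \emph{blocks}, a \emph{forward edge} is an edge from $T_u$ to $T_v$ with $u<v$.

\begin{lemma}\label{lemma:blocks}
Let $0 \leq j \leq h$, and let $U \subseteq V$ have size $q^{(2j+1)K}$.
In polynomial time, and with fewer than $2^j$ calls to $\Test$ with the parameters $q$ and $K$, one can find either a subset of $U$ that is accepted in one of these calls, or $2^j$ blocks in $U$, each of size $q^K$, with at most $\frac{4}{q} \binom{2^j}{2} q^{2K}$ forward edges.
\end{lemma}

\begin{proof}
We use recursion on $j$ and halt as soon as some call accepts.
For $j=0$, the set $U$ is the only block.
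For $j \geq 1$, put $L=q^{(2j-1)K}$ and run $\Test$ on $U$ with $d=(2j+1)K$.
If it does not accept, then we obtain sets $A$ and $B$ of size at least $4L$ with $e(A,B) < |A||B|/q$.

At least half of the vertices of $A$ have at most $2|B|/q$ out-neighbors in $B$.
Let $U_1$ consist of $L$ such vertices, apply the recursion to $U_1$, and let $S_1$ be the union of the resulting blocks.
Then $e(S_1,B) \leq 2|S_1||B|/q$, so at least $|B|/2 \geq 2L$ vertices of $B$ have at most $4|S_1|/q$ in-neighbors in $S_1$.
Let $U_2$ consist of $L$ such vertices outside $U_1$, apply the recursion to $U_2$, and let $S_2$ be the union of the resulting blocks.

List the blocks of $S_1$ and then those of $S_2$.
As $e(S_1,S_2) \leq \frac{4}{q}|S_1||S_2|$, the number of forward edges is at most
\[
\frac{4}{q} \cdot \bigg( 2\binom{2^{j-1}}{2} + 2^{2(j-1)} \bigg) \cdot q^{2K} = \frac{4}{q} \binom{2^j}{2} q^{2K}.
\]
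The number of calls is at most $2^j-1 \leq n$, so the running time is polynomial.
\end{proof}

\begin{lemma}\label{lemma:exchange}
Given $q$ blocks of size $q^K$ with at most $\frac{4}{q}\binom{q}{2}q^{2K}$ forward edges, one can find in polynomial time either a clique of size larger than $K$ or an acyclic set of size at least $qK/64$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the blocks.
Then $|S|=q^{K+1}$, and there are at most $2|S|^2/q$ forward edges.
Say that two vertices of $S$, possibly equal, \emph{conflict} if they lie in the same block or are the two ends of a forward edge.
The number of conflicting ordered pairs is at most $|S|^2/q+4|S|^2/q = 5|S|^2/q$.
Hence the set $S'$ of vertices that conflict with at most $10|S|/q$ vertices has size at least $|S|/2$.

Call a set $I \subseteq S'$ \emph{admissible} if it spans no forward edge and meets every block in an acyclic set.
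A directed cycle that visits two blocks uses a forward edge, so admissible sets are acyclic.
Put $k=qK/64$, and note that $k$ is an integer with $k \geq K$.
Since the empty set is admissible, it suffices to show how to turn an admissible set $I$ with $|I|<k$ into a larger admissible set or into a clique of size larger than $K$.

Each vertex of $I$ conflicts with at most $10|S|/q \leq 20|S'|/q$ vertices.
On average, a vertex of $S'$ therefore conflicts with at most $20k/q < K/2$ vertices of $I$.
It follows that at least $|S'|/2 \geq q^{K+1}/4$ vertices of $S'$ conflict with at most $K$ vertices of $I$.
Classify these vertices by their block and by the set of vertices of $I$ with which they conflict.
The number of classes is at most
\[
q \cdot \sum_{i=0}^{K}\binom{k}{i} \leq q \cdot \Big(\frac{ek}{K}\Big)^K \leq q \cdot \Big(\frac{q}{16}\Big)^K.
\]
So some class $W$ has size at least $16^K/4 \geq 8^K$.
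Let $J \subseteq I$, with $|J| \leq K$, be the common set of conflicts of its vertices.

Apply Lemma~\ref{lemma:ramsey} to $W$.
If it returns a clique of size larger than $K$, we are done.
Otherwise, it returns an acyclic set $I' \subseteq W$ with $|I'|>K$.
No vertex of $I \setminus J$ conflicts with a vertex of $W$.
Thus $I \setminus J$ avoids the block that contains $W$, and no forward edge joins it to $I'$.
Consequently, $(I \setminus J) \cup I'$ is admissible and larger than $I$.
\end{proof}

\subsection{General digraphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ exceeds a suitable constant, since otherwise we can return a single vertex and the code that sends all messages.

The algorithm works in phases.
Every phase starts afresh with $W=V$ and removes subsets from $W$ as long as $|W| \geq \sqrt{n}$, unless it is abandoned earlier.
Each removed set is either a clique, which is served by the sum of its messages, or a set accepted by $\Test$, which is served by its $(q,K)$-code.
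If a phase reaches $|W|<\sqrt{n}$, then the remaining messages are sent uncoded and the algorithm stops.
It returns the union of the codes of this phase, along with the largest acyclic set $I$ found in the entire run.
The block lengths of the parts are powers of two that do not exceed $n^{\log n}$, so by repetition all parts can use the largest of them.
The rate of the union is the sum of the rates of the parts.

\medskip
\noindent\emph{The initial phase.}
Repeatedly apply Lemma~\ref{lemma:ramsey} to $W$.
Abandon the phase if the returned acyclic set has size larger than $\frac14 \log n$, and otherwise remove the returned clique.

Suppose that this phase is completed, and let $s$ and $t$ be the sizes of the clique and the acyclic set in one of its steps.
Since $|W| \geq \sqrt{n}$ and $2^t \leq n^{1/4}$, we have
\[
n^{1/4} < \binom{s+t}{s} = \sum_{i \geq 0}\binom{s}{i}\binom{t}{i} \leq \sum_{i \geq 0}\frac{(st)^i}{(i!)^2} \leq e^{2\sqrt{st}}.
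\]
Hence $st \geq (\log^2 n)/144$, and every removed clique has size at least $(\log^2 n)/(144|I|)$.
As $|I| \geq 1$, the rate is at most
\[
\frac{144 n \cdot |I|}{\log^2 n} + \sqrt{n} = O\Big(\frac{n}{\log n} \cdot \lambda\Big).
\]
Here $\lambda \leq \frac14 \leq \log^2(2+\lambda)$, so the theorem holds in this case.
From now on we assume that the initial phase was abandoned, and hence that $\lambda>\frac14$.

\medskip
\noindent\emph{The phases $h=6,7,\ldots$.}
In phase $h$, put
\[
q=2^h \qquad \mbox{and} \qquad K = K_h = \Big\lfloor \frac{\log n}{6h^2} \Big\rfloor.
\]
If $K_h<2$, stop and send all messages uncoded.
Otherwise, $q^{(2h+1)K} \leq 2^{3h^2K} \leq \sqrt{n}$.
So while $|W| \geq \sqrt{n}$, we can apply Lemma~\ref{lemma:blocks} with $j=h$ to a subset of $W$, followed by Lemma~\ref{lemma:exchange} if blocks are returned.
If the outcome is an accepted set or a clique of size larger than $K$, remove it from $W$.
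If it is an acyclic set of size at least $2^{h-6}K_h$, abandon the phase and move to phase $h+1$.

Only phases with $h \leq \sqrt{\log n}$ make calls to $\Test$, and phase $h$ makes at most $n \cdot 2^h$ of them.
Thus there are at most $n^2$ calls in total, and the running time is polynomial.
Each call uses fresh randomness.
By Lemma~\ref{lemma:test}, with probability at least $1-n^2e^{-2n} \geq 1-2^{-n}$, every accepted set $U$ has a $(q,K)$-code of rate at most $7|U|/K$.
Assume that this event holds.

Let $h$ be the phase in which the algorithm stops.
If $K_h<2$, then the rate is $n < 12nh^2/\log n$.
Otherwise, $K_h \geq (\log n)/(12h^2)$, and the rate is at most $7n/K_h+\sqrt{n}$.
In both cases the rate is $O(nh^2/\log n)$.

It remains to bound $h$ in terms of $\lambda$.
If $h \geq 7$, then phase $h-1$ was abandoned, so $K_{h-1} \geq 2$ and
\[
\lambda \geq \frac{2^{h-7}K_{h-1}}{\log n} \geq \frac{2^{h-7}}{12h^2}.
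\]
It follows that $h = O(\log(2+\lambda))$, and this is also true if $h=6$.
The rate is therefore $O(\frac{n}{\log n} \cdot \log^2(2+\lambda))$.
Finally, $\lambda>\frac14$ implies that $\log^2(2+\lambda) = O(\lambda)$, which gives the bound in the theorem.
\end{proof}

\section{Generalized Index Coding}\label{sec:general}

In the generalized problem considered in~\cite{BKL,CH}, an instance $H$ has $n$ messages and $m \geq n$ receivers.
Each receiver wants one message and knows a set of other messages, and each message is wanted by at least one receiver.
Index codes and the rate $\beta(H)$ are defined as before.
The next theorem follows by using Theorem~\ref{thm:main} in the reduction of~\cite[Theorem~4.1]{CH}.

\begin{theorem}\label{thm:general}
There is a randomized polynomial-time algorithm that, given an instance $H$ with $n \geq 2$ messages and $m$ receivers, finds an integer $k \leq \beta(H)$ and a vector linear index code for $H$ whose rate is $O(\frac{m}{\log^2 n}) \cdot k$ with probability $1-o(1)$.
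\end{theorem}

\begin{proof}
If $m \geq n\log^2 n$, send all messages and take $k=1$.
Otherwise, order the receivers of each message arbitrarily.
For $s \geq 1$, let $V_s$ be the set of messages that have at least $s$ receivers.
Then $V_1 \supseteq V_2 \supseteq \cdots$ and $\sum_s |V_s| = m$.
Let $G_s$ be the digraph on $V_s$ in which $(i,j)$ is an edge if the $s$th receiver of message $i$ knows message $j$.
A code for $G_s$ serves the $s$th receiver of every message in $V_s$.
Conversely, fixing the messages outside $V_s$ turns a code for $H$ into a code for $G_s$, so $\MAIS(G_s) \leq \beta(G_s) \leq \beta(H)$.

Let $p$ be the last index with $|V_p| \geq \sqrt{n}$.
Run the algorithm of Theorem~\ref{thm:main} on each of $G_1,\ldots,G_p$, and let $k$ be the largest size of an acyclic set that it returns.
Then $1 \leq k \leq \beta(H)$.
Broadcast the $p$ resulting codes, together with the messages of $V_{p+1}$ uncoded.
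This serves all the receivers.
Since $p \leq m/\sqrt{n} \leq \sqrt{n}\log^2 n$, all the runs succeed with probability at least $1-p \cdot 2^{-\sqrt{n}} = 1-o(1)$.
In that case the rate is at most
\[
\sum_{s=1}^{p} O\Big(\frac{|V_s|}{\log^2 |V_s|}\Big) \cdot k + \sqrt{n} = O\Big(\frac{m}{\log^2 n}\Big) \cdot k,
\]
where we used $\log|V_s| \geq \frac12\log n$ for $s \leq p$, and $m \geq n$.
\end{proof}

\end{document}
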